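\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OT}{\mathcal{O}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Minimal actions on prime C*-algebras]{A short construction of
minimal actions on prime C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirchberg and Phillips proved that every second countable noncompact
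locally compact group acts minimally on a separable nuclear nonsimple
prime C*-algebra, whose primitive ideal space can be prescribed
equivariantly within a class of non-Hausdorff compactifications.
We give a short direct proof, which uses neither the realization theorem
of Harnisch and Kirchberg nor any classification theorem.
We also obtain the following:
\begin{itemize}
\item
The algebra can be taken unital, for every group.
\item
For amenable groups, the crossed product of this unital algebra can be
taken to be $\OT$ in the discrete case and $K \otimes \OT$ otherwise.
\item
For free groups and totally disconnected spaces, the algebra can be taken
to be unital and AF, with no assumption on invariant measures.
\end{itemize}
\end{abstract}

\maketitle

This paper gives a simpler proof of the main theorem of Kirchberg and
Phillips~\cite{KP} on minimal actions on prime C*-algebras.
Let $G$ be a second countable locally compact group, acting continuously
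on a second countable locally compact Hausdorff space~$P$.
Adjoin to $P$ a point~$\infty$, and declare the proper closed sets to be
the compact subsets of~$P$. The resulting space is called $\Xi(P)$.
Theorem~5.9 of~\cite{KP} realizes $\Xi(P)$, with its action of~$G$,
as the primitive ideal space of a separable nuclear C*-algebra which
absorbs $K \otimes \OT$ equivariantly.
If $P$ is nonempty and has no nonempty compact invariant subset,
then the algebra is prime but not simple, and the action is minimal
(Theorem~5.11 of~\cite{KP}).

Specifically, we prove the following statements.
\begin{enumerate}
\item\label{I:Main}
For all $G$ and $P$ as above, there is an action of $G$ on a separable
unital nuclear C*-algebra~$C$ such that $\Prim(C)$ is equivariantly
homeomorphic to $\Xi(P)$. (See Theorem~\ref{T:Main}.)
Tensoring with $K \otimes \OT$ gives Theorems 5.9 and~5.11 of~\cite{KP}
in full. (See Corollary~\ref{C:Main}.)
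Unital algebras were obtained in~\cite{KP} only for $\Z$, $F_n$, and~$\R$.
\item\label{I:CP}
If $G$ is amenable and the action is minimal, then the crossed product can
be taken to be $K \otimes \OT$, or $\OT$ if $G$ is discrete.
(See Theorem~\ref{T:CP}.) This contains Theorems 6.8--6.10 of~\cite{KP}.
\item\label{I:Dual}
Every nondiscrete second countable locally compact abelian group acts on
$K \otimes \OT$ with a nonsimple prime crossed product, whose primitive
ideal space can be prescribed as in Corollary~6.11 of~\cite{KP}.
If the group is compact, it acts in this way on~$\OT$.
(See Corollary~\ref{C:Dual}.)
\item\label{I:AF}
If $G$ is a countable free group and $P$ is totally disconnected,
then the algebra in~(\ref{I:Main}) can be taken to be AF.
(See Theorem~\ref{T:AF}.)
This is Corollary~3.11 of~\cite{KP} without the hypothesis that $P$ has an
invariant measure of full support.
\end{enumerate}
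We do not revisit the nonexistence results of~\cite{KP},
or the further variants at the end of that paper.

The proof of Theorem~5.9 in~\cite{KP} has three stages.
First, $\Xi(P)$ is shown to be an open continuous image of a compact metric
space, using affine general position, the Menger--N\"obeling Theorem,
and open maps from one dimensional compacta.
Second, the theorem of Harnisch and Kirchberg~\cite{HK} supplies an algebra.
Third, the action is lifted, using the classification of nonsimple
$\OT$-stable algebras and an equivariant version of the construction
in~\cite{HK}.
Pagliero~\cite{Pg} has since proved that every continuous action on the
primitive ideal space of a separable nuclear stable $\OT$-stable algebra
lifts. His theorem can replace the third stage, but it takes the algebra
as given, so the first two stages remain.

Our method is to build in the group action from the start,
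so that nothing needs to be lifted.
We represent each point of $\Xi(P)$ by the intersection of two balls in
$L^{\infty}(G \times \N)$.
Since these sets are convex, Michael's Selection Theorem gives continuous
self-maps of the unit ball whose common invariant closed sets correspond to
the closed subsets of $\Xi(P)$.
The algebra~$C$ is the Toeplitz algebra determined by these maps,
and we find its ideals directly.
Apart from textbook material, the proof of Theorem~\ref{T:Main} uses only
Michael's theorem and two basic facts about Toeplitz algebras
(Theorems \ref{T:Michael} and~\ref{T:Toeplitz}).

Several ideas are borrowed.
Representing the points of~$P$ by disjoint compact sets which become dense
at infinity is the idea behind the pseudocoverings of~\cite{KP};
what is new here is the explicit convex equivariant model.
Realizing a lattice of ideals in a Pimsner algebra, by means of maps which
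respect that lattice, is the strategy of~\cite{HK}.
Taking all translates of a map over $L^2(G)$ is used in Theorem~5.8
of~\cite{KP}.
Proposition~\ref{P:Ideals} is in the spirit of the results of Fowler and
Raeburn~\cite{FR} and Kumjian~\cite{Km} on bimodules of infinite
multiplicity.
The argument for~(\ref{I:CP}) is a shortened form of the one in~\cite{KP},
and the ordered group used for~(\ref{I:AF}) is an instance of a construction
of Goodearl and Wehrung~\cite{GW}.

Section~\ref{S:Model} describes the convex model,
Section~\ref{S:Toep} treats the Toeplitz algebra,
and Section~\ref{S:Min} combines them to prove~(\ref{I:Main}).
Statements (\ref{I:CP}) and~(\ref{I:Dual}) are proved in Section~\ref{S:CP},
and~(\ref{I:AF}) in Section~\ref{S:AF}.

Throughout, $G$ and $P$ are as in the first paragraph.
We write $P^+ = P \cup \{\infty\}$ for the usual one point compactification,
which is metrizable, and we set $g \infty = \infty$ for $g \in G$.
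Ideals are closed and two sided, and actions are continuous.
An action on a C*-algebra is \emph{minimal} if it has no nontrivial
invariant ideal, and an action is \emph{effective} if only $1 \in G$ acts
as the identity.
We denote by $K$ the compact operators on~$l^2$.
Inner products are linear in the second variable.

\section{A convex model for the compactification}\label{S:Model}

In this section we identify the closed subsets of $\Xi(P)$ with the closed
subsets of a compact metrizable $G$-space which are invariant under a
family of continuous maps.

\begin{dfn}[Definition~1.5 of~\cite{KP}]\label{D:Xi}
The space $\Xi(P)$ is the set $P^+$, with the topology whose closed sets
are $P^+$ and the compact subsets of~$P$.
\end{dfn}

\begin{ntn}\label{N:Model}
Give $S = G \times \N$ the product of left Haar measure and counting
measure. Let $G$ act on functions on~$S$ by $(g z)(r, n) = z(g^{-1} r, n)$.
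Let $Z$ be the closed unit ball of the real Banach space
$L^{\infty}(S, \R)$, with the weak* topology.
Since $L^1(S)$ is separable and translation is norm continuous on it,
$Z$ is a compact metrizable $G$-space.

Choose a sequence $(f_n)_{n \in \N}$ which is dense in the closed ball of
radius~$2$ in $C_0(P, \R)$, and set $f_n(\infty) = 0$.
For $x \in P^+$ define $h_x \in L^{\infty}(S, \R)$ and $Y_x \subset Z$ by
\[
h_x(r, n) = f_n(r^{-1} x)
\qquad \text{and} \qquad
Y_x = Z \cap (h_x + Z).
\]
For $L \subset P^+$ set $Y_L = \bigcup_{x \in L} Y_x$.
\end{ntn}

\begin{lem}\label{L:Y}
The sets in Notation~\ref{N:Model} have the following properties.
\begin{enumerate}
\item\label{L:Y:1}
Each $Y_x$ is nonempty, compact, and convex.
Also $Y_{\infty} = Z$, and $g Y_x = Y_{g x}$ for $g \in G$.
\item\label{L:Y:2}
The sets $Y_x$, for $x \in P$, are disjoint and do not contain~$0$.
\item\label{L:Y:3}
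If $L \subset P$ is compact, then $Y_L$ is closed in~$Z$.
\item\label{L:Y:4}
If $V \subset Z$ is open, then
$\{ x \in P^+ \colon Y_x \cap V = \varnothing \}$ is closed in~$P^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(\ref{L:Y:1}) holds because $\tfrac{1}{2} h_x \in Y_x$,
$h_{\infty} = 0$, and $g h_x = h_{g x}$.

For~(\ref{L:Y:2}), let $x, y \in P$ be distinct.
There is $n$ with $f_n(x) > 1$ and $f_n(y) < -1$.
Then $h_x - h_y > 2$ on a neighborhood of $(1, n)$ in~$S$,
which has positive measure.
So $\| h_x - h_y \|_{\infty} > 2$, whence $Y_x \cap Y_y = \varnothing$.
In the same way, $\| h_x \|_{\infty} > 1$ for every $x \in P$,
so $0 \notin Y_x$.

If $x_k \to x$ in $P^+$, then $h_{x_k} \to h_x$ pointwise and boundedly,
hence weak*.
So $\{ (x, z) \in L \times Z \colon z - h_x \in Z \}$ is compact when $L$ is.
Its projection to~$Z$ is~$Y_L$, which gives~(\ref{L:Y:3}).

For~(\ref{L:Y:4}), suppose that $x_k \to x$ in $P^+$ and $z \in Y_x \cap V$.
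Set
\[
z_k = \max \big( h_{x_k} - 1, \, \min (z, \, h_{x_k} + 1) \big).
\]
Then $| z_k - h_{x_k} | \leq 1$, and $| z_k | \leq 1$ because $|z| \leq 1$
and $| h_{x_k} | \leq 2$. Thus $z_k \in Y_{x_k}$.
Since $| z - h_x | \leq 1$, we have $z_k \to z$ almost everywhere,
hence weak*. So $Y_{x_k}$ meets~$V$ for all large~$k$.
\end{proof}

\begin{thm}[Michael; Theorem~$3.2''$ of~\cite{Mc}]\label{T:Michael}
Let $X$ be a compact metrizable space, and for $x \in X$ let $\Phi(x)$ be a
nonempty closed convex subset of a fixed Banach space~$B$.
Suppose that $\{ x \colon \Phi(x) \cap V = \varnothing \}$ is closed
for every open set $V \subset B$.
Then $\Phi$ has a continuous selection, that is, there is a continuous map
$\mu \colon X \to B$ such that $\mu(x) \in \Phi(x)$ for all $x \in X$.
\end{thm}

The hypotheses still hold if one set $\Phi(x_0)$ is replaced by one of its
points. So a selection can be given any value in $\Phi(x_0)$ at~$x_0$.

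\begin{prp}\label{P:Maps}
There is a continuous map $(s, z) \mapsto \lambda_s(z)$ from $S \times Z$
to~$Z$ such that:
\begin{enumerate}
\item\label{P:Maps:1}
$\lambda_{(g r, n)}(g z) = g \lambda_{(r, n)}(z)$
for all $g \in G$, $(r, n) \in S$, and $z \in Z$.
\item\label{P:Maps:2}
$\lambda_{(r, n)} = \id_Z$ whenever $n$ is even.
\item\label{P:Maps:3}
The map $L \mapsto Y_L$ is an order isomorphism from the closed subsets of
$\Xi(P)$ onto the closed sets $F \subset Z$ which are
\emph{$\lambda$-invariant}, meaning that $\lambda_s(F) \subset F$ for all
$s \in S$.
\end{enumerate}
\end{prp}

\begin{proof}
Define $\pi \colon Z \to P^+$ by $\pi(z) = x$ if $z \in Y_x$ with $x \in P$,
and $\pi(z) = \infty$ if there is no such~$x$.
By parts (\ref{L:Y:1}) and~(\ref{L:Y:2}) of Lemma~\ref{L:Y},
$\pi$ is well defined, surjective, and equivariant.
Moreover $z \in Y_{\pi(z)}$ for all~$z$,
and $Y_L = \pi^{-1}(L)$ for every closed set $L \subset \Xi(P)$.

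Pairing with a dense sequence in the unit ball of $L^1(S, \R)$,
with weights $2^{-k}$, identifies $Z$ affinely and homeomorphically with a
compact convex subset of~$l^2$.
We claim that Theorem~\ref{T:Michael} applies to $\Phi(z) = Y_{\pi(z)}$.
Let $V \subset Z$ be open and nonempty.
The set $L = \{ x \in P^+ \colon Y_x \cap V = \varnothing \}$ is closed
in~$P^+$ by Lemma~\ref{L:Y}(\ref{L:Y:4}), and omits~$\infty$,
so it is a compact subset of~$P$. Hence
\[
\{ z \in Z \colon \Phi(z) \cap V = \varnothing \} = \pi^{-1}(L) = Y_L
\]
is closed by Lemma~\ref{L:Y}(\ref{L:Y:3}), as required.

The continuous selections of~$\Phi$ form a subset of the separable space
$C(Z, l^2)$, and $\id_Z$ is one of them.
Choose a dense sequence $(\mu_n)_{n \in \N}$ in this subset with
$\mu_n = \id_Z$ for even~$n$, and define
\[
\lambda_{(r, n)}(z) = r \mu_n(r^{-1} z).
\]
Continuity, (\ref{P:Maps:1}), and~(\ref{P:Maps:2}) are immediate.
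By equivariance of~$\Phi$, each $\lambda_s$ is a selection of~$\Phi$.
Since every point of $Y_{\pi(z)}$ is the value at~$z$ of a continuous
selection, the points $\lambda_{(1, n)}(z)$ are dense in $Y_{\pi(z)}$.
So a closed set $F \subset Z$ is $\lambda$-invariant exactly when
$Y_{\pi(z)} \subset F$ for all $z \in F$.

For $L$ closed in $\Xi(P)$, the set $Y_L$ is closed and satisfies this
condition, and $L = \pi(Y_L)$.
Conversely, let $F$ be closed and $\lambda$-invariant,
and set $L = \{ x \in P^+ \colon Y_x \subset F \}$.
Then $F = Y_L$, since $z \in Y_{\pi(z)} \subset F$ for $z \in F$.
By Lemma~\ref{L:Y}(\ref{L:Y:4}) with $V = Z \setminus F$,
the set $L$ is closed in~$P^+$.
If $\infty \in L$, then $F = Z$ and $L = \Xi(P)$.
Otherwise $L$ is a compact subset of~$P$. This gives~(\ref{P:Maps:3}).
\end{proof}

\section{The ideals of a Toeplitz algebra}\label{S:Toep}

We now embed $C(Z)$ equivariantly in a nuclear C*-algebra whose ideals
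correspond to the $\lambda$-invariant closed subsets of~$Z$.
We first recall what we need about Toeplitz algebras.

Let $A$ be a unital C*-algebra, and let $E$ be a right Hilbert $A$-module
with a unital left action of~$A$ by adjointable operators.
The Toeplitz algebra $\T(E)$ is the universal unital C*-algebra generated by
a unital homomorphic image of~$A$ and elements $t_{\xi}$,
depending linearly on $\xi \in E$, such that
\[
a t_{\xi} b = t_{a \xi b}
\qquad \text{and} \qquad
t_{\xi}^* t_{\eta} = \langle \xi, \eta \rangle
\]
for $a, b \in A$ and $\xi, \eta \in E$.
A \emph{word} is a product
$t_{\xi_1} \cdots t_{\xi_m} t_{\eta_n}^* \cdots t_{\eta_1}^*$
with $m + n \geq 1$.
The words and~$A$ together span a dense subspace of $\T(E)$.

\begin{thm}[\cite{Pm}; Proposition~6.5 and Theorem~7.2 of~\cite{Kt}]
\label{T:Toeplitz}
The representation of $\T(E)$ on the Fock module
$A \oplus E \oplus (E \otimes_A E) \oplus \cdots$,
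in which $A$ acts on the left and $t_{\xi} \zeta = \xi \otimes \zeta$,
is faithful. If $A$ is nuclear, then so is $\T(E)$.
\end{thm}

In particular, $A \subset \T(E)$.
Let $\Omega$ be the vector $1 \in A$ in the Fock module, and define
$\EE \colon \T(E) \to A$ by $\EE(c) = \langle \Omega, c \Omega \rangle$.
This map is a linear contraction which fixes~$A$ and vanishes on words.
Since $\T(E) \Omega$ is dense in the Fock module and
$\langle a \Omega, c b \Omega \rangle = \EE(a^* c b)$, we have:
\begin{equation}\label{E:Faith}
\text{if $J \subset \T(E)$ is an ideal and $\EE(J) = 0$, then $J = 0$.}
\end{equation}

\begin{ntn}\label{N:C}
Let $H = L^2(S)$, with complex scalars, and let $g \mapsto w_g$ be the
representation of~$G$ on~$H$ by translation.
For a $\lambda$-invariant closed set $F \subset Z$,
give the Hilbert $C(F)$-module $E_F = C(F, H)$ the left action
\[
(a \xi)(z)(s) = a(\lambda_s(z)) \, \xi(z)(s).
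\]
The multiplication operators appearing here are bounded by $\| a \|$ and,
by dominated convergence, depend strongly continuously on~$z$.
So this is a unital action of $C(F)$ by adjointable operators.

Set $C_F = \T(E_F)$, with $C_{\varnothing} = 0$, and set $C = C_Z$.
The restriction maps $C(Z) \to C(F)$ and $E_Z \to E_F$ are surjective and
preserve all the operations.
They induce a surjective homomorphism $\rho_F \colon C \to C_F$,
and $\EE(\rho_F(c)) = \EE(c)|_F$ for $c \in C$.
We regard vectors in~$H$ as constant functions in~$E_Z$.
\end{ntn}

\begin{lem}\label{L:Exp}
If $J \subset C$ is an ideal, then $\EE(J) \subset J$.
\end{lem}

\begin{proof}
Choose a unit vector $\xi_n \in H$ supported on $G \times \{ 2 n \}$,
and set $v_n = t_{\xi_n}$.
This is an isometry, and it commutes with $C(Z)$ by
Proposition~\ref{P:Maps}(\ref{P:Maps:2}).
For $\eta \in E_Z$, the set $\eta(Z)$ is compact in~$H$, so
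\[
\| v_n^* t_{\eta} \| = \sup_{z \in Z} | \langle \xi_n, \eta(z) \rangle |
\longrightarrow 0.
\]
Every word begins with some $t_{\eta}$ or ends with some $t_{\eta}^*$.
Thus $v_n^* c v_n \to \EE(c)$ if $c$ is a word or $c \in C(Z)$,
and therefore for all $c \in C$.
If $c \in J$, the limit is in~$J$.
\end{proof}

\begin{prp}\label{P:Ideals}
The map $F \mapsto \ker(\rho_F)$ is an order anti-isomorphism from the
$\lambda$-invariant closed subsets of~$Z$ onto the ideals of~$C$.
Its inverse sends $J$ to the zero set of $J \cap C(Z)$.
\end{prp}

\begin{proof}
Since $C(F)$ embeds in~$C_F$, the zero set of $\ker(\rho_F) \cap C(Z)$
is~$F$. If $F \subset F'$, then $\rho_F$ factors through~$\rho_{F'}$.
So it remains to take an ideal $J \subset C$, write
$J \cap C(Z) = C_0(Z \setminus F)$ with $F$ closed,
and show that $F$ is $\lambda$-invariant and $J = \ker(\rho_F)$.

Let $z \in F$, let $a \in J \cap C(Z)$ be positive,
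and choose $\xi \in H$ which vanishes nowhere.
Then $t_{\xi}^* a t_{\xi} \in J \cap C(Z)$, so
\[
0 = (t_{\xi}^* a t_{\xi})(z) = \int_S | \xi(s) |^2 \, a(\lambda_s(z)) \, ds.
\]
The function $s \mapsto a(\lambda_s(z))$ is continuous and the measure has
full support, so $a(\lambda_s(z)) = 0$ for all~$s$.
As $a$ is arbitrary, $\lambda_s(z) \in F$.

If $\xi \in E_Z$ vanishes on~$F$, then
$t_{\xi}^* t_{\xi} \in C_0(Z \setminus F) \subset J$, so $t_{\xi} \in J$.
Hence the maps $a|_F \mapsto a + J$ and $\xi|_F \mapsto t_{\xi} + J$
are well defined, and they satisfy the relations of~$C_F$.
So the quotient map $C \to C / J$ factors through~$\rho_F$,
that is, $\ker(\rho_F) \subset J$.

By Lemma~\ref{L:Exp}, we have $\EE(\rho_F(J)) = \EE(J)|_F = 0$.
Since $\rho_F(J)$ is an ideal in~$C_F$, it is zero by~(\ref{E:Faith}).
So $J \subset \ker(\rho_F)$.
\end{proof}

\begin{lem}\label{L:Action}
The action of $G$ on $C(Z)$, given by $\alpha_g(a)(z) = a(g^{-1} z)$,
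extends to an action $\gamma \colon G \to \Aut(C)$.
\end{lem}

\begin{proof}
For $\xi \in E_Z$ define $(U_g \xi)(z) = w_g(\xi(g^{-1} z))$.
For $a, b \in C(Z)$ and $\xi, \eta \in E_Z$ we have
\[
U_g(a \xi b) = \alpha_g(a) (U_g \xi) \alpha_g(b)
\qquad \text{and} \qquad
\langle U_g \xi, U_g \eta \rangle = \alpha_g(\langle \xi, \eta \rangle).
\]
Only the left action needs checking, and for it we use
$\lambda_{(g^{-1} r, n)}(g^{-1} z) = g^{-1} \lambda_{(r, n)}(z)$,
which is Proposition~\ref{P:Maps}(\ref{P:Maps:1}).
By universality, there is a homomorphism $\gamma \colon G \to \Aut(C)$ with
$\gamma_g(a) = \alpha_g(a)$ and $\gamma_g(t_{\xi}) = t_{U_g \xi}$.
The map $(g, z) \mapsto (U_g \xi)(z)$ is continuous and $Z$ is compact,
so $g \mapsto U_g \xi$ is norm continuous.
Thus $\gamma$ is continuous on the generators, hence on~$C$.
\end{proof}

\section{Minimal actions on unital nonsimple prime C*-algebras}\label{S:Min}

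The main theorem follows by passing from ideals to primitive ideals.
We state this step separately because it is used again in
Section~\ref{S:AF}.

\begin{lem}\label{L:Prim}
Let $\beta$ be an action of $G$ on a separable C*-algebra~$B$.
Let $L \mapsto J_L$ be an order anti-isomorphism from the closed subsets of
$\Xi(P)$ onto the ideals of~$B$, such that $\beta_g(J_L) = J_{g L}$
for all $g$ and~$L$. Then:
\begin{enumerate}
\item\label{L:Prim:1}
$\Prim(B)$ is equivariantly homeomorphic to $\Xi(P)$.
\item\label{L:Prim:2}
$B$ is prime, and is not simple if $P \neq \varnothing$.
\item\label{L:Prim:3}
$\beta$ is minimal if and only if $P$ has no nonempty compact invariant
subset.
\item\label{L:Prim:4}
If the action on~$P$ is effective, so are the actions on $\Prim(B)$
and on~$B$.
\end{enumerate}
\end{lem}

\begin{proof}
In a separable C*-algebra, the primitive ideals are the proper prime ideals
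(3.13.10 and 4.3.6 of~\cite{Pd}).
So $J_L$ is primitive exactly when $L$ is nonempty and is not the union of
two smaller closed sets.
A compact subset of~$P$ has this property only when it is a point,
and $\Xi(P) = \overline{\{\infty\}}$ has it.
Thus $x \mapsto J_{\overline{\{x\}}}$ is an equivariant bijection from
$\Xi(P)$ to $\Prim(B)$.
It matches the closed sets, since $J_{\overline{\{x\}}} \supset J_L$
if and only if $x \in L$.
This gives~(\ref{L:Prim:1}), and shows that $J_{\Xi(P)} = 0$ is prime.
The nontrivial ideals are the $J_L$ with $L \subset P$ compact and nonempty,
and the other assertions follow.
\end{proof}

\begin{thm}\label{T:Main}
Let a second countable locally compact group~$G$ act continuously on a
second countable locally compact Hausdorff space~$P$.
Then there are a separable unital nuclear C*-algebra~$C$ and an action
$\gamma \colon G \to \Aut(C)$ such that $\Prim(C)$ is equivariantly
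homeomorphic to $\Xi(P)$, and such that all the conclusions of
Lemma~\ref{L:Prim} hold.
\end{thm}

\begin{proof}
Take $C$ from Notation~\ref{N:C} and $\gamma$ from Lemma~\ref{L:Action}.
The algebra is separable because $C(Z)$ and $E_Z$ are,
and nuclear by Theorem~\ref{T:Toeplitz}.
By Propositions \ref{P:Maps}(\ref{P:Maps:3}) and~\ref{P:Ideals},
the formula $J_L = \ker(\rho_{Y_L})$ defines an order anti-isomorphism from
the closed subsets of $\Xi(P)$ onto the ideals of~$C$.
The zero set of $\gamma_g(J_L) \cap C(Z)$ is $g Y_L = Y_{g L}$,
so $\gamma_g(J_L) = J_{g L}$. Now apply Lemma~\ref{L:Prim}.
\end{proof}

If $G$ is not compact, then $P = G$, with left translation, gives a minimal
effective action on a separable unital nuclear nonsimple prime C*-algebra.
The next corollary contains Theorems 5.9 and~5.11 and Propositions 5.12
and~5.15 of~\cite{KP}.

\begin{cor}\label{C:Main}
Let $C$ and $\gamma$ be as in Theorem~\ref{T:Main}.
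Let $R$ be $\OT$ or $K \otimes \OT$, with the trivial action,
and set $B = R \otimes C$.
Then $B$ is separable and nuclear, $R \otimes B$ is equivariantly isomorphic
to~$B$, and all the conclusions of Lemma~\ref{L:Prim} hold for~$B$.
If $P$ is totally disconnected, then $B$ has real rank zero.
\end{cor}

\begin{proof}
We have $R \otimes R \cong R$.
Since $R$ is simple and nuclear, $J \mapsto R \otimes J$ is an equivariant
isomorphism of ideal lattices, so Lemma~\ref{L:Prim} applies to~$B$.

Suppose that $P$ is totally disconnected.
Then the sets $\Xi(P) \setminus L$, for $L \subset P$ compact and open,
form a base for $\Xi(P)$.
They are compact in~$P^+$, hence in the coarser topology of $\Xi(P)$.
By a theorem of Pasnicu and R{\o}rdam~\cite{PR}, if $A$ is separable and
$\Prim(A)$ has a base of compact open sets, then $\OT \otimes A$ has real
rank zero. Apply this to $A = C$ and to $A = K \otimes C$.
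\end{proof}

\section{Simple crossed products and actions on $\OT$}\label{S:CP}

To make the crossed product simple, we tensor with the auxiliary action used
in Section~6 of~\cite{KP}.
The proof of Proposition~\ref{P:Simple} condenses Lemmas 6.4--6.6 there.

Regard $H = L^2(S)$ as a bimodule over~$\C$, so that $\T(H)$ is the Cuntz
algebra $\mathcal{O}_{\infty}$.
Let $G$ act on it by $t_{\xi} \mapsto t_{w_g \xi}$.
Let $D = \bigotimes_{k = 1}^{\infty} \T(H)$, with the product
action~$\delta$, and let $D_n \subset D$ be the product of the first $n$
factors. The algebra $D$ is separable, unital, simple, and nuclear.

\begin{prp}\label{P:Simple}
Let $\alpha$ be a minimal action of $G$ on a unital C*-algebra~$A$.
Then $C^*_{\mathrm{r}}(G, \, D \otimes A, \, \delta \otimes \alpha)$
is simple.
\end{prp}

\begin{proof}
We show that every nondegenerate representation $\varphi$ of this algebra,
on a nonzero Hilbert space~$M$, is isometric.
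Write $\varphi$ as the integrated form of a covariant pair $(u, \sigma)$.
Every ideal of $D \otimes A$ has the form $D \otimes J$,
so $\delta \otimes \alpha$ is minimal, and therefore $\sigma$ is faithful.

Consider the covariant pair $(w \otimes u, \, 1 \otimes \sigma)$ on
$H \otimes M = L^2(S, M)$.
The unitary given by $(W \zeta)(r, k) = u_r^* \zeta(r, k)$ carries it to a
multiple of the regular representation induced from~$\sigma$.
So its integrated form~$\psi$ is isometric on the reduced crossed product.

Fix~$n$, and let $t_{\xi}$, for $\xi \in H$, be the generators of factor
number $n + 1$ of~$D$.
Since $t_{\xi}^* t_{\xi'} = \langle \xi, \xi' \rangle 1$, the formula
$V(\xi \otimes \eta) = \sigma(t_{\xi}) \eta$ defines an isometry
$V \colon H \otimes M \to M$.
For $g \in G$ and $b \in D_n \otimes A$, we have
$u_g \sigma(t_{\xi}) = \sigma(t_{w_g \xi}) u_g$ and $b t_{\xi} = t_{\xi} b$,
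so
\[
u_g V = V (w_g \otimes u_g)
\qquad \text{and} \qquad
\sigma(b) V = V (1 \otimes \sigma(b)).
\]
Thus, for $y \in C_{\mathrm{c}}(G, D_n \otimes A)$, we get
$\varphi(y) V = V \psi(y)$, whence
$\| \varphi(y) \| \geq \| \psi(y) \| = \| y \|$.
As $n$ varies, these elements~$y$ are dense in the reduced crossed product.
\end{proof}

To identify the crossed product we need, as in~\cite{KP},
Kirchberg's absorption theorem.

\begin{thm}[Kirchberg]\label{T:O2}
Let $N$ be a simple separable nuclear C*-algebra.
Then $\OT \otimes N \cong \OT$ if $N$ is unital,
and $\OT \otimes N \cong K \otimes \OT$ otherwise.
\end{thm}

\begin{proof}
For unital~$N$, see Theorem~3.8 of~\cite{KP1}.
Otherwise $\OT \otimes N$ is separable, simple, purely infinite,
and nonunital, so it is isomorphic to $K \otimes N_0$ for a unital
corner~$N_0$ (Section~4.1 of~\cite{Rr}).
Tensor with $\OT$ again, and apply the unital case to~$N_0$.
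\end{proof}

\begin{thm}\label{T:CP}
Suppose that $G$ is amenable, and that $P$ is nonempty and has no nonempty
compact invariant subset.
Then there is a minimal action~$\beta$ of~$G$ on a separable unital nuclear
nonsimple prime C*-algebra $B \cong \OT \otimes B$, such that $\Prim(B)$ is
equivariantly homeomorphic to $\Xi(P)$ and
\[
C^*(G, B, \beta) \cong
\begin{cases}
\OT & \text{if $G$ is discrete,} \\
K \otimes \OT & \text{otherwise.}
\end{cases}
\]
In both cases,
$C^*(G, \, K \otimes B, \, \id_K \otimes \beta) \cong K \otimes \OT$.
\end{thm}

\begin{proof}
Let $C$ and $\gamma$ be as in Theorem~\ref{T:Main}.
Set $B = \OT \otimes D \otimes C$ and
$\beta = \id_{\OT} \otimes \delta \otimes \gamma$.
Since $\OT \otimes D$ is simple and nuclear,
Lemma~\ref{L:Prim} applies to~$B$.
We have $C^*(G, B, \beta) \cong \OT \otimes N$ with
$N = C^*(G, \, D \otimes C, \, \delta \otimes \gamma)$.
Because $G$ is amenable, $N$ is nuclear and equal to the reduced crossed
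product. It is separable, it is simple by Proposition~\ref{P:Simple},
and it is unital exactly when $G$ is discrete.
Now use Theorem~\ref{T:O2}.
\end{proof}

\begin{cor}\label{C:Dual}
Let $T$ be a nondiscrete second countable locally compact abelian group.
Suppose that $G = \widehat{T}$, and that $P$ is nonempty and has no nonempty
compact invariant subset. (For example, take $P = \widehat{T}$.)
Then there is an action of~$T$ on $K \otimes \OT$ whose crossed product is
prime, is not simple, and has primitive ideal space $\Xi(P)$.
If $T$ is compact, there is also such an action on~$\OT$.
\end{cor}

\begin{proof}
With $B$ and $\beta$ as in Theorem~\ref{T:CP}, take the dual actions on
$C^*(G, \, K \otimes B, \, \id_K \otimes \beta)$ and, if $T$ is compact,
on $C^*(G, B, \beta)$.
By Takai duality (7.9.3 of~\cite{Pd}), the crossed products by~$T$ are
isomorphic to $K \otimes B$.
\end{proof}

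\section{Actions of free groups on AF algebras}\label{S:AF}

In this section $P$ is totally disconnected.
That $\Xi(P)$ is then the primitive ideal space of an AF algebra follows
from~\cite{BE}, but to get an action one wants a dimension group on which
the homeomorphisms of~$P$ act.
The group in~\cite{KP} is defined using an invariant measure.
We use instead the following case of the temperate powers of~$\Q$
in~\cite{GW}.

\begin{ntn}\label{N:Gamma}
Let $\Gamma$ be the group of locally constant functions $P^+ \to \Q$,
with positive cone
\[
\Gamma_+ = \{ 0 \} \cup
\big\{ f \in \Gamma \colon
   \text{$f(\infty) > 0$ and $f(x) \geq 0$ for all $x \in P$} \big\}.
\]
Inequalities between elements of~$\Gamma$ refer to this cone.
For a closed set $L \subset \Xi(P)$, set
$N_L = \{ f \in \Gamma \colon f|_L = 0 \}$.
\end{ntn}

An \emph{order ideal} is a subgroup $N$ which is generated by its positive
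elements and such that $0 \leq f \leq e \in N$ implies $f \in N$.

\begin{lem}\label{L:Gamma}
The group $\Gamma$ is countable and unperforated, has Riesz interpolation,
and has order unit~$1$.
The map $L \mapsto N_L$ is an order anti-isomorphism from the closed subsets
of $\Xi(P)$ onto the order ideals of~$\Gamma$.
\end{lem}

\begin{proof}
In the first sentence, only interpolation needs proof.
Let $a_1, a_2 \leq b_1, b_2$.
If $a_i = b_j$ for some $i$ and~$j$, this element interpolates.
Otherwise $a_i(\infty) < b_j(\infty)$ for all $i$ and~$j$,
and the pointwise average of $\max(a_1, a_2)$ and $\min(b_1, b_2)$
interpolates.

We have $N_{\Xi(P)} = 0$. Now let $L \subset P$ be compact.
Its common zero set recovers $L$ from~$N_L$,
because $L$ is an intersection of compact open subsets of~$P$.
Clearly $0 \leq f \leq e \in N_L$ implies $f \in N_L$.
Given $f \in N_L$, choose a compact open set $L' \subset P$ containing~$L$
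on which $f$ vanishes, and let $e$ be the characteristic function of
$P^+ \setminus L'$.
For large~$m$, both $m e$ and $m e - f$ are positive elements of~$N_L$.
So $N_L$ is an order ideal.

Conversely, let $N$ be a nonzero order ideal,
and let $L \subset P^+$ be the common zero set of $N \cap \Gamma_+$.
It is closed in~$P^+$ and omits~$\infty$, so it is a compact subset of~$P$,
and $N \subset N_L$.
Let $f \in N_L$.
The set $\{ \infty \} \cup \{ x \colon f(x) \neq 0 \}$ is compact in~$P^+$
and disjoint from~$L$.
So some finite sum $e$ of elements of $N \cap \Gamma_+$ is strictly positive
on it. For large~$m$ we have $0 \leq m e - f \leq 2 m e$.
Therefore $f \in N$.
\end{proof}

\begin{thm}\label{T:AF}
Suppose that $P$ is totally disconnected and that $G$ is a countable free
group, such as $\Z$ or~$F_n$.
Then there is an action of~$G$ on a unital AF algebra~$A$ such that
$\Prim(A)$ is equivariantly homeomorphic to $\Xi(P)$,
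and such that all the conclusions of Lemma~\ref{L:Prim} hold.
\end{thm}

\begin{proof}
We use three standard facts.
Every countable unperforated ordered group with Riesz interpolation and an
order unit is the ordered $K_0$-group, with the class of the identity,
of a unital AF algebra~$A$ (\cite{EHS} and~\cite{El}).
Every order automorphism of $K_0(A)$ fixing $[1]$ is induced by an
automorphism of~$A$~\cite{El}.
The map $J \mapsto K_0(J)$ is an order isomorphism from the ideals of~$A$
onto the order ideals of $K_0(A)$ (Proposition~IV.5.1 of~\cite{Dv}).

Apply these to~$\Gamma$, on which $G$ acts by $(g f)(x) = f(g^{-1} x)$.
Lifting free generators of~$G$ gives an action on~$A$ which induces this
action on $K_0(A)$.
Since $g N_L = N_{g L}$, Lemma~\ref{L:Gamma} supplies the hypotheses of
Lemma~\ref{L:Prim}.
\end{proof}

\begin{exa}\label{E:AF}
Taking $P = G$ gives minimal effective actions of $\Z$ and~$F_n$ on unital
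nonsimple prime AF algebras.
For $n \geq 2$, follow Example~3.14 of~\cite{KP} and take $P$ to be the
disjoint union of the discrete spaces $F_n / G_0$,
as $G_0$ runs through the cyclic subgroups of~$F_n$.
Every orbit is infinite, while every abelian subgroup is cyclic and so fixes
a point.
By Lemma~\ref{L:Prim}(\ref{L:Prim:3}), the action of~$F_n$ on~$A$ is
minimal, but none of its restrictions to abelian subgroups is minimal.
\end{exa}

\end{document}
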